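\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\title{Nonnegative Unbiased Estimation through De Finetti's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An algorithm reads i.i.d.\ samples of unknown mean $m$ and must return a
nonnegative unbiased estimate of $f(m)$. For samples in a half-line, Jacob and
Thiery proved that $f$ has to be nondecreasing, and conjectured that it has to
be a power series with nonnegative coefficients. We disprove this conjecture and
determine the exact class: apart from zero, it consists of the nondecreasing
left-continuous functions that vanish at most polynomially at the endpoint. This
is a case of a criterion that we prove for every Borel set of inputs in $\RR^d$.
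The proof uses, in dual form, Crubill\'e's De Finetti description of the total
elements of an exponential. We then build explicit estimators with finite
variance and finite expected cost for smooth increasing functions, and show that
the conjecture becomes true if the samples need not be identically distributed.
\end{abstract}

Two lines of research ask what can be computed exactly from repeated calls to an
unknown source of randomness. The first belongs to \emph{computational
statistics}. Pseudo-marginal methods~\cite{AR} can target a density that is
impossible to evaluate, provided that a \emph{nonnegative unbiased} estimate of
it is available. Often one can only estimate some quantity $m$, while the density
involves $f(m)$. Randomised truncation~\cite{McL,RG,BG} removes the bias for many
functions $f$, but its output may be negative. This is known as the \emph{sign
problem}~\cite{Lyne}. Jacob and Thiery~\cite{JT} asked for which $f$ it can be
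avoided, and left open the case of nonnegative inputs, which includes likelihood
estimates and importance weights.

The second belongs to the \emph{semantics of probabilistic programs}. In
probabilistic coherence spaces~\cite{DE}, a program that calls a source several
times is a power series with nonnegative coefficients in the law of that source.
Crubill\'e~\cite{Cru} recently described the \emph{total} sources, those that
always answer. They satisfy a family of linear equations, and De Finetti's
theorem identifies the solutions with the mixtures of i.i.d.\ sources.

Here we use this idea to answer the question of Jacob and Thiery. The equations
of totality allow us to change the coefficients of a power series without
changing its values on probability distributions. De Finetti's theorem
guarantees that this freedom is enough to remove all negative coefficients from a
strictly positive polynomial. We deduce that a supremum of nonnegatively
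estimable quantities is again nonnegatively estimable, which reduces the question
to convex geometry.

\section{Exchangeability and the Sign Problem}

\subsection{Factories for functions of a mean}

We use the model of~\cite{JT}.

\begin{definition}
An \emph{algorithm} on a measurable space $S$ consists of measurable maps
$T_n:(0,1)\times S^n\to\{0,1\}$ and $\varphi_n:(0,1)\times S^n\to[0,\infty)$, for
$n\geq0$. Given inputs $X_1,X_2,\ldots$ and an independent uniform seed $U$, it
stops at the first index $\tau$ with $T_\tau(U,X_1,\ldots,X_\tau)=1$, and returns
$Y=\varphi_\tau(U,X_1,\ldots,X_\tau)$.
\end{definition}

We allow universally measurable maps. All the algorithms that we build for real
inputs are in fact Borel.

\begin{definition}
Let $\cX\subseteq\RR^d$ be a nonempty Borel set, $K$ its convex hull, and
$f:K\to[0,\infty)$. An \emph{$f$-factory} on $\cX$ is an algorithm that stops
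almost surely and satisfies $\EE Y=f(\EE X_1)$ whenever the inputs are i.i.d.,
integrable and $\cX$-valued.
\end{definition}

Jacob and Thiery proved the following. On $\RR$, only constant functions have a
factory. On $[a,b]$, a nonzero \emph{continuous} $f$ has one exactly when
$f(x)\geq c\min(x-a,b-x)^n$ for some $c>0$ and $n$. On $[a,\infty)$, a function
with a factory is nondecreasing, and every function of the form
\begin{equation}\label{eq:series}
f(x)=\sum_{n\geq0}c_n(x-a)^n,\qquad c_n\geq0,
\end{equation}
has a factory. They conjectured~\cite[Sect.~3]{JT} that no other function has one
on $[a,\infty)$.

Their result on $[a,b]$ rests on the \emph{Bernoulli factories} of Keane and
O'Brien~\cite{KO}. That theory has since been extended to dice~\cite{MLNW} and to
several coins~\cite{PS}, with recent progress on complexity~\cite{PN}. These
extensions all have bounded inputs. For unbounded inputs, general-purpose methods
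such as~\cite{BG,CCS} give estimators that can be negative. To our knowledge the
case of the half-line has remained open.

\subsection{Total elements and the draw-and-delete chain}

Let $A$ be a finite set and $\Delta(A)$ its simplex of probability vectors. An
element of the exponential $!A$ is a family $u=(u_\mu)$ of nonnegative reals
indexed by the finite multisets over $A$. The \emph{promotion} of $p\in\Delta(A)$
is given by $p^!_{[a_1,\ldots,a_n]}=p_{a_1}\cdots p_{a_n}$. Crubill\'e showed that
total elements satisfy
\begin{equation}\label{eq:total}
u_{[\,]}=1,\qquad u_\mu=\sum_{a\in A}u_{\mu+[a]}\quad\text{for all }\mu .
\end{equation}
These equations say that $u$ defines a cone on the \emph{draw-and-delete chain} of
Jacobs and Staton~\cite{JS}, whose objects are urns and whose maps remove a
random ball. The following form of De Finetti's theorem then identifies the total
elements.

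\begin{theorem}[De Finetti; see~\cite{JS,Cru}]\label{th:df}
A nonnegative family $u$ satisfies~\eqref{eq:total} if and only if
$u=\int p^!\,\Pi(dp)$ for some probability measure $\Pi$ on $\Delta(A)$.
\end{theorem}

\subsection{Contributions of this paper}

\begin{enumerate}
\item On an arbitrary statistical model, the functionals that have a nonnegative
unbiased estimator are closed under countable suprema (Theorem~\ref{th:sup}).

\item For every Borel $\cX\subseteq\RR^d$, a Borel function $f$ has a factory if
and only if, for all $m\in K$ and $r<f(m)$, there is an integer $n\geq1$ with
\begin{equation}\label{eq:star}
f\bigl(tm+(1-t)y\bigr)\geq r\,t^n\qquad\text{for all }y\in K,\ t\in(0,1].
\end{equation}
This is our main result (Theorem~\ref{th:main}). On $[a,\infty)$ it says that a
nonzero $f$ has a factory exactly when it is nondecreasing, left-continuous, and
satisfies $f(a+t)\geq ct^n$ on $[0,1]$ for some $c>0$ and $n$. The conjecture of
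Jacob and Thiery is therefore false.

\item Every nonnegative $C^2$ function on $[0,\infty)$ with $f'>0$ has an explicit
factory with finite expected sample size, whose variance is finite as soon as the
inputs have a moment of order greater than $2$ (Theorem~\ref{th:efficient}).

\item If the algorithm must also work on independent inputs that only share their
mean, then the functions~\eqref{eq:series} are the only possible ones
(Theorem~\ref{th:robust}). So the conjecture fails precisely because the inputs
are exchangeable.
\end{enumerate}

Several ingredients are classical. Proposition~\ref{prop:polya} is P\'olya's
theorem~\cite{Pol}, which Mossel and Peres~\cite{MP} applied to Bernoulli
factories; its duality with De Finetti's theorem is folklore. Approximation from
below by positive polynomials underlies~\cite{KO,Was,NP}, and polynomial lower
bounds near the faces of a cube appear in~\cite{PS}. The credits for the
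estimator of Section~\ref{sec:efficient} are given there.

\section{Estimable Functionals on an Arbitrary Model}\label{sec:general}

In this section $S$ is any measurable space and $\cP$ any set of probability
measures on $S$.

\subsection{Estimators as series of positive polynomials}

\begin{definition}
A functional $F:\cP\to[0,\infty]$ is \emph{estimable} if some algorithm, run on
i.i.d.\ inputs of any law $P\in\cP$, stops almost surely and has $\EE Y=F(P)$. A
\emph{positive polynomial} of degree $n$ is a functional
$q(P)=\int g\,dP^{\otimes n}$, where the \emph{kernel} $g:S^n\to[0,\infty)$ is
bounded and measurable.
\end{definition}

Recall that outputs are nonnegative by definition. Polynomial functionals go back
to Halmos~\cite{Hal}. Since each $P$ has mass one, we can raise the degree of $q$
by adding unused arguments. So positive polynomials are closed under finite sums.
They are also closed under products, by using disjoint blocks of arguments.

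\begin{lemma}\label{lem:series}
A functional is estimable if and only if it is a countable sum of positive
polynomials. The sample size can then be chosen independent of the inputs, and
with finite mean.
\end{lemma}

\begin{proof}
Given an algorithm, let $g_n(x_1,\ldots,x_n)\in[0,\infty]$ be the integral over
the seed of $\mathbf 1_{\tau=n}\,\varphi_n$. For any inputs on which the algorithm
stops almost surely, Tonelli's theorem gives
\begin{equation}\label{eq:expand}
\EE Y=\sum_{n\geq0}\EE\,g_n(X_1,\ldots,X_n).
\end{equation}
Each $g_n$ is the sum over $j\geq0$ of the bounded kernels
$\min(g_n,j+1)-\min(g_n,j)$.

Conversely, let $F=\sum_kq_k$, where $q_k$ has degree $n_k$ and kernel $h_k$. Use
the seed to draw $k$ with probability $w_k$ proportional to $2^{-k}/(1+n_k)$, and
return $h_k(X_1,\ldots,X_{n_k})/w_k$. \qed
\end{proof}

\subsection{Removing signs along the draw-and-delete chain}

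Replacing the monomial $p^!_\mu$ by $\sum_ap^!_{\mu+[a]}$ does not change a
polynomial on $\Delta(A)$. This rewriting is used in~\cite{Cru} to
derive~\eqref{eq:total}. We use it to make coefficients nonnegative.

\begin{proposition}[P\'olya]\label{prop:polya}
A real polynomial $R$ that is strictly positive on $\Delta(A)$ agrees on
$\Delta(A)$ with a polynomial with nonnegative coefficients.
\end{proposition}

\begin{proof}
Multiplying monomials by powers of $\sum_ap_a$, we may assume that
$R(p)=\sum_{s\in A^n}\gamma(s)\,p^!_{[s]}$ for some $n$ and some real function
$\gamma$. Here $[s]$ is the multiset of the entries of $s$.

Let $\nu$ be an urn with $N\geq n$ balls. For $|\mu|\leq N$, let $u^\nu_\mu$ be the
probability that the first $|\mu|$ draws from $\nu$, without replacement, give a
prescribed enumeration of $\mu$. Put $u^\nu_\mu=0$ for $|\mu|>N$. The family
$u^\nu$ has values in $[0,1]$ and satisfies~\eqref{eq:total} for $|\mu|<N$. Set
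$c_\nu=\sum_s\gamma(s)\,u^\nu_{[s]}$. Conditionally on its multiset, an i.i.d.\
sample of size $N$ is a uniformly random enumeration of that multiset. Hence
\[
R(p)=\sum_{|\nu|=N}c_\nu\,e(\nu)\,p^!_\nu\qquad\text{on }\Delta(A),
\]
where $e(\nu)$ is the number of enumerations of $\nu$.

It remains to find $N$ for which all the $c_\nu$ are nonnegative. Suppose that for
every $N\geq n$ some urn $\nu_N$ of size $N$ has $c_{\nu_N}<0$. A subsequence of
$(u^{\nu_N})$ converges coordinatewise to a family $u$. This family
satisfies~\eqref{eq:total} for all $\mu$, and $\sum_s\gamma(s)u_{[s]}\leq0$. By
Theorem~\ref{th:df} it is a mixture of promotions, so that
$\sum_s\gamma(s)u_{[s]}=\int R\,d\Pi>0$. This is a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:cube}
Every lower semicontinuous function $\psi:[0,1]^\NN\to[1,\infty]$ is a pointwise
sum $\sum_jr_j$, where each $r_j$ is a polynomial with nonnegative coefficients in
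finitely many of the $z_k$ and $1-z_k$.
\end{lemma}

\begin{proof}
The cube is compact and metrisable, so $\psi$ is the limit of a nondecreasing
sequence of continuous functions $\psi_j\geq1$, $j\geq1$. By the
Stone--Weierstrass theorem there are polynomials $s_j$, each in finitely many
coordinates, with
\[
\psi_j-2^{-j}<s_j<\psi_j-2^{-j-1}.
\]
Then $0<s_1<s_2<\cdots$ and $s_j\to\psi$. Put $s_0=0$ and $r_j=s_j-s_{j-1}$.

Fix $j$, and let $r_j$ depend on the first $\ell$ coordinates. Take
$A=\{0,1\}^\ell$ and $R(p)=r_j\bigl(\sum_{a\in A}p_a\,a\bigr)$. This polynomial is
strictly positive on $\Delta(A)$. Rewrite it by Proposition~\ref{prop:polya}, and
substitute $p_a=\prod_kz_k^{a_k}(1-z_k)^{1-a_k}$. This gives the required form of
$r_j$. \qed
\end{proof}

\subsection{Closure under suprema}

Lemma~\ref{lem:cube} applies to functions bounded away from zero. To treat a
supremum that has zeros, we first divide it by a positive series with the same
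zeros.

\begin{theorem}\label{th:sup}
A functional is estimable if and only if it is the pointwise supremum of
countably many positive polynomials. Consequently, a countable supremum of
estimable functionals is estimable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:series}, an estimable functional is the supremum of the partial
sums of a series of positive polynomials. Conversely, let $F=\sup_{k\geq1}q_k$.
Write $q_k=M_kp_k$, where $M_k>0$ bounds the kernel of $q_k$. Both $p_k$ and
$1-p_k$ are then positive polynomials. On $[0,1]^\NN$ define
\[
\phi(z)=\sup_kM_kz_k,\qquad s(z)=\sum_{k\geq1}2^{-k}\min(1,M_k)\,z_k .
\]
The function $\phi$ is lower semicontinuous, $s$ is continuous, $s\leq\phi$, and
both vanish only at $z=0$. Put $\psi(z)=\phi(z)/s(z)$ for $z\neq0$, and
$\psi(0)=1$. Then $\psi\geq1$. It is lower semicontinuous away from $0$, and also
at $0$, where it attains its minimum. Lemma~\ref{lem:cube} gives
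\[
\phi(z)=s(z)\,\psi(z)=\sum_{k,j}2^{-k}\min(1,M_k)\,z_k\,r_j(z).
\]
Substituting $z_k=p_k(P)$ expresses $F$ as a countable sum of positive
polynomials. We conclude by Lemma~\ref{lem:series}. \qed
\end{proof}

\begin{remark}\label{rem:borel}
The proof only takes sums, products and complements of the given kernels. If they
are Borel, so is the resulting algorithm.
\end{remark}

\begin{example}
Let $(h_\theta)$ be a countable family of nonnegative measurable payoffs. The
optimal value $\sup_\theta\int h_\theta\,dP$ is estimable on every model. No
monotone coupling between the approximations is needed.
\end{example}

\section{Characterising the Functions of a Mean that Have a Factory}

We now fix a nonempty Borel set $\cX\subseteq\RR^d$ with convex hull $K$. By
Theorem~\ref{th:sup}, we only need to approximate $f(\EE X_1)$ from below by the
expectations of nonnegative statistics.

\subsection{Mixture weights in a convex set}

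\begin{definition}
For $m,x\in K$, the \emph{weight of $m$ in $x$} is
\[
\lambda_m(x)=\sup\{t\in[0,1]\mid x=tm+(1-t)y\text{ for some }y\in K\}.
\]
A function $f:K\to[0,\infty)$ is \emph{admissible} if, for all $m\in K$ and
$r<f(m)$, there is an integer $n\geq1$ such that $f\geq r\lambda_m^n$ on $K$.
\end{definition}

Admissibility is a restatement of~\eqref{eq:star}. Note that $\lambda_m(m)=1$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(a)] Each $\lambda_m$ is concave on $K$.
\item[(b)] $\lambda_m(x)\geq\lambda_m(m')\,\lambda_{m'}(x)$ for all $m,m',x\in K$.
\item[(c)] If $C\subseteq K$ is convex and $m$ is in its relative interior, then
$\lambda_{m'}(x)\to1$ as $(m',x)\to(m,m)$ in $C\times C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x_i=t_im+(1-t_i)y_i$ for $i=1,2$, then $\alpha x_1+(1-\alpha)x_2$ has the
form $tm+(1-t)y$, with $t=\alpha t_1+(1-\alpha)t_2$ and $y\in K$.

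(b) If $x=sm'+(1-s)y$ and $m'=tm+(1-t)y'$, then $x=st\,m+(1-st)y''$ for some
$y''\in K$.

(c) Fix $t<1$. The point $y=m'+(x-m')/(1-t)$ lies in the affine hull of $C$ and
tends to $m$. It therefore eventually lies in $C$, and $x=tm'+(1-t)y$. \qed
\end{proof}

We also need two standard facts, whose proofs are in the Appendix.

\begin{lemma}\label{lem:bary}
Let $Z$ be an integrable random vector with values in a convex set
$K\subseteq\RR^d$. There is a convex set $C\subseteq K$ that contains $Z$ almost
surely and has $\EE Z$ in its relative interior. Moreover,
$\EE\,\theta(Z)\leq\theta(\EE Z)$ for every bounded, concave and universally
measurable function $\theta$ on $K$.
\end{lemma}

\begin{lemma}\label{lem:meas}
Let $f:K\to[0,\infty)$ be Borel. The map $(m,x)\mapsto\lambda_m(x)$ and the maps
\[
f_n(m)=\inf\{f(x)/\lambda_m(x)^n\mid x\in K,\ \lambda_m(x)>0\},\qquad n\geq1,
\]
are universally measurable.
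\end{lemma}

The definition of $f_n$ and Lemma~\ref{lem:weights}(b) give, for all
$m,m',x\in K$,
\begin{equation}\label{eq:fn}
f(x)\geq f_n(m)\,\lambda_m(x)^n
\qquad\text{and}\qquad
f_n(m')\geq f_n(m)\,\lambda_m(m')^n .
\end{equation}
We always have $f_n\leq f$, and $f$ is admissible exactly when $\sup_nf_n=f$.

\subsection{Factories exist exactly for admissible functions}

The first inequality in~\eqref{eq:fn} gives a lower bound on $f$ for each choice
of $m$. There are uncountably many choices, so we let a first block of inputs make
the choice.

\begin{theorem}\label{th:main}
For a Borel function $f:K\to[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item There is an $f$-factory on $\cX$.
\item Some algorithm stops almost surely and has $\EE Y=f(\EE X_1)$ for all
i.i.d.\ inputs whose law is finitely supported in $\cX$.
\item The function $f$ is admissible.
\end{enumerate}
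\end{theorem}

\begin{proof}
Clearly 1 implies 2. Assume 2, and let $m\in K$ and $0\leq r<f(m)$. Choose a
finitely supported law $P$ on $\cX$ with mean $m$. By Lemma~\ref{lem:series},
there is a positive polynomial $q$, of some degree $n\geq1$, such that $q(P)>r$
and $q(Q)\leq f(\mathrm{mean}\,Q)$ for all finitely supported $Q$. Given $y\in K$
and $t\in(0,1]$, choose a finitely supported $P'$ with mean $y$, and put
$Q=tP+(1-t)P'$. Then $Q^{\otimes n}\geq t^nP^{\otimes n}$, and so
\[
f\bigl(tm+(1-t)y\bigr)\geq q(Q)\geq t^nq(P)\geq r\,t^n .
\]
This proves 3. The measurability of $f$ was not used.

Now assume 3. For $n,N\geq1$, let $Z_0,\ldots,Z_n$ be the averages of $n+1$
disjoint blocks of $N$ inputs. They lie in $K$. By Lemma~\ref{lem:meas},
\[
q_{n,N}(P)=\EE\Bigl[\min\bigl(n,f_n(Z_0)\bigr)\prod_{j=1}^n\lambda_{Z_0}(Z_j)\Bigr]
\]
is a positive polynomial in the law $P$ of the inputs. Let $P$ be any integrable
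law on $\cX$, with mean $m$. We show that $\sup_{n,N}q_{n,N}(P)=f(m)$.

Condition on $Z_0$. The variables $Z_1,\ldots,Z_n$ are independent with mean $m$,
and $\lambda_{Z_0}$ is concave. Lemma~\ref{lem:bary} and the first inequality
in~\eqref{eq:fn} give
\[
q_{n,N}(P)\leq\EE\bigl[f_n(Z_0)\,\lambda_{Z_0}(m)^n\bigr]\leq f(m).
\]
In the other direction, the second inequality in~\eqref{eq:fn} gives
\[
q_{n,N}(P)\geq\min\bigl(n,f_n(m)\bigr)\;
\EE\Bigl[\lambda_m(Z_0)^n\prod_{j=1}^n\lambda_{Z_0}(Z_j)\Bigr].
\]
Let $C$ be the convex set given by Lemma~\ref{lem:bary} for $X_1$. All the $Z_j$
lie in $C$ almost surely, and they tend to $m$ in probability as $N\to\infty$. By
Lemma~\ref{lem:weights}(c) and bounded convergence, the last expectation tends to
$1$. Hence $\sup_Nq_{n,N}(P)\geq\min(n,f_n(m))$. The right-hand side is
nondecreasing in $n$, and tends to $f(m)$ by admissibility.

The functional $P\mapsto f(\mathrm{mean}\,P)$ is thus a countable supremum of
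positive polynomials, and Theorem~\ref{th:sup} gives 1. \qed
\end{proof}

\begin{example}
Let $K$ be a polyhedron defined by affine inequalities $\ell_i\geq0$. Then
$\lambda_m(x)$ is the minimum of $1$ and of the ratios $\ell_i(x)/\ell_i(m)$ with
$\ell_i(m)>0$. Admissible functions on $K$ are therefore lower semicontinuous.

This can fail when the boundary is curved. On the closed disc, let $f$ equal $1$
in the interior and on an arbitrary Borel subset of the circle, and $0$ elsewhere.
Whenever $f(m)=1$ we have $f\geq\lambda_m$, so $f$ has a factory.
\end{example}

\subsection{Application to real inputs}

\begin{theorem}\label{th:real}
Let $\cX\subseteq\RR$ be Borel, and let its convex hull $K$ have endpoints
$-\infty\leq a<b\leq+\infty$. A function $f:K\to[0,\infty)$ that is not
identically zero has a factory on $\cX$ if and only if:
\begin{enumerate}
\item[(i)] $f$ is lower semicontinuous;
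\item[(ii)] $f$ is nondecreasing if $b=+\infty$, and nonincreasing if $a=-\infty$;
\item[(iii)] $f(x)\geq c\min(1,x-a,b-x)^{k}$ on $K$, for some $c>0$ and $k\geq1$.
\end{enumerate}
The factory can then be chosen Borel.
\end{theorem}

\begin{proof}
In dimension one,
\[
\lambda_m(x)=\frac{x-a}{m-a}\quad\text{for }x<m,\qquad
\lambda_m(x)=\frac{b-x}{b-m}\quad\text{for }x>m,
\]
where a ratio involving an infinite endpoint is read as $1$.

If $f$ has a factory, it is admissible. It is then the supremum of functions
$r\lambda_m^n$ with $r\geq0$. These are continuous and satisfy (ii), which gives
(i) and (ii). Any one of them with $r>0$ gives (iii).

Conversely, assume (i)--(iii), and let $0<r<f(m)$. We show that
$f(x)\geq r\lambda_m(x)^n$ for all $x<m$, once $n$ is large. The case $x>m$ is
symmetric. If $a=-\infty$, then $f(x)\geq f(m)$ by (ii). Suppose that $a$ is finite
and $a<m$. By (i), there is $\delta\in(0,m-a)$ such that $f>r$ on $(m-\delta,m]$.
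For $x\leq m-\delta$, put $t=\lambda_m(x)$. Then $t\leq1-\delta/(m-a)<1$, and
\[
\min(1,x-a,b-x)\geq\min(1,m-a,\delta)\,t .
\]
By (iii), $f(x)\geq c't^{k}$ for a constant $c'>0$. Since $t$ is bounded away from
$1$, we have $c't^k\geq rt^n$ for large $n$, uniformly in $x$. So $f$ is
admissible. It is Borel by (i), and Theorem~\ref{th:main} applies.

Finally, the formula above shows that $\lambda$ is jointly Borel.
By~\eqref{eq:fn}, each $f_n$ is lower semicontinuous on $K$, hence Borel. We
conclude by Remark~\ref{rem:borel}. \qed
\end{proof}

For $K=\RR$ we recover the impossibility theorem of~\cite{JT}. For $K=[a,b]$ we
remove their continuity hypothesis. For the half-line, a nondecreasing function is
lower semicontinuous exactly when it is left-continuous, and we obtain the answer
to their question.

\begin{corollary}\label{cor:half}
A function $f:[a,\infty)\to[0,\infty)$ has a factory on $[a,\infty)$ if and only if
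either $f=0$, or $f$ is nondecreasing, left-continuous, and
$f(a+t)\geq ct^k$ for all $t\in[0,1]$, for some $c>0$ and $k\geq1$.
\end{corollary}

\begin{example}
On $[0,\infty)$, the functions $\sqrt x$, $\min(x,1)$, $\max(x,1)$ and
$\lceil x\rceil$ have factories, and none of them has the form~\eqref{eq:series}.
The nondecreasing functions $1+\lfloor x\rfloor$, $\max(x-1,0)$ and $e^{-1/x}$
(extended by $0$ at $0$) have none.
\end{example}

\section{Factories with Finite Variance and Finite Cost}\label{sec:efficient}

The factories built so far have finite expected sample size by
Lemma~\ref{lem:series}, but we have no bound on their variance. For smooth
functions there is a direct construction that controls both.

It starts from the multilevel estimator of Blanchet and Glynn~\cite{BG}. The
increments of that estimator have a constant sign when the function is concave or
convex, a fact familiar in nested simulation~\cite{GG}. This alone contradicts the
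conjecture, although we have not seen the connection made. To go beyond concave
functions, we write $f$ as a concave function of a series~\eqref{eq:series}, using
the comparison of the ratios $f''/f'$ due to Pratt~\cite{Pra}.

\begin{theorem}\label{th:efficient}
Let $f:[0,\infty)\to[0,\infty)$ be either (a) concave, and $C^2$ on $(0,\infty)$, or
(b) $C^2$ on $[0,\infty)$ with $f'>0$. There is a Borel $f$-factory whose sample
size is independent of the inputs and has finite mean, and whose output has finite
variance whenever $\EE X_1^p<\infty$ for some $p>2$.
\end{theorem}

\begin{proof}
\emph{Step 1: a factorisation.} We write $f=h\circ g$, where $h$ is as in (a) and
$g(x)=\sum_{n\geq1}c_nx^n$ is entire with $c_n\geq0$. In case (a), take $g(x)=x$. In
case (b), let $M_k\geq0$ bound $f''/f'$ on $[0,k+1]$, and choose integers
$n_k\geq1$ with $M_k2^{-n_k}\leq2^{-k}$. The series
\[
G(x)=M_0+\sum_{k\geq1}M_k\,(x/k)^{n_k}
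\]
is entire, has nonnegative coefficients, and satisfies $G\geq f''/f'$ on
$[0,\infty)$. Define $g$ by $g(0)=0$ and $g'(x)=\exp\int_0^xG$. It has the required
form and is a smooth bijection of $[0,\infty)$, with $g'\geq1$. The function
$h=f\circ g^{-1}$ is nonnegative and $C^2$. It is concave, because
$h'\circ g=f'/g'$ has logarithmic derivative $f''/f'-G\leq0$.

\emph{Step 2: an estimator of $g(m)$.} Let $m=\EE X_1$. Draw $n\geq1$ with
probability $2^{-n}$, and put $Z=2^nc_nX_1\cdots X_n$. This uses two inputs on
average, $Z\geq0$, and $\EE Z=g(m)$. If $\EE X_1^p<\infty$, then
\[
\EE Z^p=\sum_{n\geq1}2^{n(p-1)}\,c_n^p\,(\EE X_1^p)^n<\infty,
\]
since $c_n^{1/n}\to0$. Write $z_0=g(m)$, and let $\bar Z_N$ be the average of $N$
independent copies of $Z$.

\emph{Step 3: an estimator of $h(z_0)$.} Put $D_0=h(Z)$. For $j\geq1$, let
$A_j,B_j$ be independent copies of $\bar Z_{2^{j-1}}$, and put
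\[
D_j=h\Bigl(\frac{A_j+B_j}{2}\Bigr)-\frac{h(A_j)+h(B_j)}{2}.
\]
By concavity, $D_j\geq0$. Draw $J\geq0$ with probability $w_j$ proportional to
$2^{-j}(j+1)^{-2}$, and return $Y=D_J/w_J$. The expected number of inputs is
$2\sum_j2^jw_j<\infty$.

If $z_0=0$, then $Z=0$ almost surely, and $Y$ is bounded with mean $h(0)$. Suppose
that $z_0>0$. The expectations of the $D_j$ telescope, so
$\EE Y=\lim_j\EE\,h(\bar Z_{2^j})$. This limit is at most $h(z_0)$ by Jensen's
inequality, and at least $h(z_0)$ by the law of large numbers and Fatou's lemma.
Thus $\EE Y=f(m)$.

\emph{Step 4: the variance.} We may assume that $2<p\leq4$. Below, $C$ denotes
constants that do not depend on $j$, $N$ or $z$. Let
\[
R(z)=h(z)-h(z_0)-h'(z_0)(z-z_0).
\]
Near $z_0$ we have $|R(z)|\leq C|z-z_0|^2$. Since $h$ is nonnegative and lies below
its tangent, $|R(z)|\leq C|z-z_0|$ away from $z_0$. Hence $R(z)^2\leq C|z-z_0|^p$
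for all $z\geq0$. For $j\geq1$, replacing $h$ by $R$ does not change $D_j$. The
Marcinkiewicz--Zygmund inequality gives $\EE|\bar Z_N-z_0|^p\leq CN^{-p/2}$, and so
$\EE D_j^2\leq C2^{-jp/2}$. Also $\EE D_0^2<\infty$, as $h$ grows at most linearly.
Therefore
\[
\EE Y^2=\sum_{j\geq0}\frac{\EE D_j^2}{w_j}
\leq C\sum_{j\geq0}(j+1)^2\,2^{j(1-p/2)}<\infty . \tag*{\qed}
\]
\end{proof}

No bound on the growth of $f$ is required, and the algorithm does not depend
on~$p$.

\section{Factories without Exchangeability}\label{sec:robust}

Both of our constructions use that the inputs have the same law, and not only the
same mean. We now show that this is unavoidable.

\begin{definition}
An $f$-factory on $[a,\infty)$ is \emph{robust} if it stops almost surely and has
$\EE Y=f(m)$ whenever the inputs are independent, $[a,\infty)$-valued and all of
mean $m$.
\end{definition}

\begin{theorem}\label{th:robust}
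A function $f:[a,\infty)\to[0,\infty)$ has a robust factory if and only if it has
the form~\eqref{eq:series}.
\end{theorem}

\begin{proof}
By translation we may take $a=0$. If $f$ has the form~\eqref{eq:series}, draw
$n\geq0$ with probability $2^{-n-1}$ and return $2^{n+1}c_nX_1\cdots X_n$. This is
essentially the construction of~\cite{JT}, and it is robust.

Conversely, let $g_n$ be the kernels in~\eqref{eq:expand} of a robust factory. Fix
$\eta>0$ and put $L_k=2^k/\eta$ for $k\geq1$, so that $\sum_k1/L_k=\eta$. For
$0\leq m<1/\eta$, take independent inputs with $X_k=L_k$ with probability $m/L_k$,
and $X_k=0$ otherwise. For $I\subseteq\{1,\ldots,n\}$, let $x^I\in\RR^n$ have
coordinates $L_k$ for $k\in I$ and $0$ elsewhere. Then~\eqref{eq:expand} reads
\[
f(m)=\sum_{n\geq0}\ \sum_{I\subseteq\{1,\ldots,n\}}g_n(x^I)
\prod_{k\in I}\frac m{L_k}\prod_{k\leq n,\ k\notin I}\Bigl(1-\frac m{L_k}\Bigr).
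\]
The last product lies between $1-\eta m$ and $1$. Deleting it leaves a power series
$\sum_jc_j^\eta m^j$ whose coefficients are nonnegative and do not depend on $m$.
It satisfies
\begin{equation}\label{eq:sandwich}
f(m)\leq\sum_{j\geq0}c_j^\eta\,m^j\leq\frac{f(m)}{1-\eta m}
\qquad\text{for }0\leq m<1/\eta .
\end{equation}
In particular $c_j^\eta\leq2f(M)M^{-j}$ whenever $0<M\leq1/(2\eta)$. We can thus
choose a sequence $\eta\to0$ along which each $c_j^\eta$ tends to some finite
$c_j\geq0$. For fixed $m$, the same bound with $M=2m+1$ allows dominated convergence
in~\eqref{eq:sandwich}. This gives $f(m)=\sum_jc_jm^j$. \qed
\end{proof}

\section{Future Work}

Theorem~\ref{th:main} settles existence, while Theorem~\ref{th:efficient} gives
only a sufficient condition for efficiency. It remains to characterise the
functions that have a factory with both finite variance and finite expected cost,
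in particular among those that are constant on an interval. Another direction is
to study inputs whose symmetry lies between the two cases treated here. Recurrent
Markov chains are a natural candidate, since they have a De Finetti theorem of
their own.

\appendix
\section{Auxiliary Proofs}

\subsection{Proof of Lemma~\ref{lem:bary}}

Let $H$ be an affine subspace of least dimension that contains $Z$ almost surely,
and put $C=K\cap H$. Then $Z\in C$ almost surely, $\EE Z\in H$, and by minimality
$C$ affinely spans $H$. Suppose that $\EE Z$ is not in the interior of $C$ relative
to $H$. The separation theorem gives a nonconstant affine function $\ell$ on $H$
with $\ell\geq0$ on $C$ and $\ell(\EE Z)\leq0$. Then $\ell(Z)=0$ almost surely,
contradicting the minimality of $H$. This proves the first claim. In particular,
$\EE Z\in K$.

For the second claim, apply this last fact to the vector $(Z,\theta(Z))$ and the
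convex set $\{(x,r)\in K\times\RR\mid r\leq\theta(x)\}$. \qed

\subsection{Proof of Lemma~\ref{lem:meas}}

We use that analytic sets are universally measurable, and are closed under finite
products, intersections with Borel sets and continuous images~\cite{Kec}. By
Carath\'eodory's theorem, $K$ is a continuous image of the product of $\cX^{d+1}$
with a simplex, so it is analytic. Hence so is $E=K\times(0,1]\times K$.

For $r\geq0$, the set $\{(m,x)\mid\lambda_m(x)>r\}$ is the image of
$\{(m,t,y)\in E\mid t>r\}$ under the map $(m,t,y)\mapsto(m,tm+(1-t)y)$. The set
$\{m\mid f_n(m)<r\}$ is the projection on the first coordinate of
\[
\bigl\{(m,t,y)\in E\bigm| f\bigl(tm+(1-t)y\bigr)<r\,t^n\bigr\}.
\]
Both sets are analytic, which proves the lemma. \qed

\end{document}
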